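# Poisson structures on quiver moduli and triple Massey products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Poisson structures on a moduli space of representations of an acyclic quiver are classified by cyclic $A_\infty$-structures on a collection of $1$-spherical objects, together with constant $r$-matrices. We assume that all dimensions are at least $3$ and that the non-stable locus has codimension at least $4$. For trees, and for moduli of configurations of flags of a simple group, we list all Poisson structures explicitly.

## Introduction

Recall that a Poisson structure on a smooth complex variety $M$ is a bivector field $\pi\in H^0(M,\Lambda^2T)$ whose Schouten square vanishes:
$$[\pi,\pi]=0.$$
A basic open problem is to find all solutions of this equation when $M$ is a Fano variety (see the survey [Py]). The answer is known for surfaces [BM] and for Fano threefolds of Picard rank one [CL], [LPT]. For the other Fano threefolds the spaces of bivector fields were computed in [BFT]. In higher dimensions much less is known.

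In this paper we solve the problem for two classes of varieties, each containing Fano varieties of arbitrarily large dimension. They are the moduli spaces of stable representations of acyclic quivers [K], [FRS], and the moduli spaces of configurations of flags.

Vector fields on quiver moduli were found in [BBFR]: they form the first Hochschild cohomology of the path algebra. There are also several constructions of Poisson structures on such spaces. Some come from double Poisson brackets [VdB], in particular from constant solutions of the associative Yang-Baxter equation [Bi]. Others come from elliptic curves [FO], [P1], [HP], [OS]. As far as we know, no complete description was available.

In section 1 we prove that every Poisson structure on a quiver moduli space is uniquely a sum $\rho+q$. Here $\rho$ is a linear combination of closed paths satisfying a quadratic equation that depends only on the quiver, and $q$ is a skew-symmetric $r$-matrix for the Lie algebra of symmetries of $\rho$. Polishchuk [P2] showed that the $A_\infty$-constraint imposes quadratic equations of Yang-Baxter type on triple Massey products. Our equation is of this kind, and in section 2 we prove the converse: for a wild quiver each of its solutions comes from a cyclic $A_\infty$-structure, unique up to equivalence.

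The rest of the paper gives explicit lists. In section 3 we solve a scalar form of the equation. In section 4 we apply the result to quotients of $G/P_1\times\ldots\times G/P_n$ by a simple group $G$. If all the factors are cominuscule and $n\ge5$, the Poisson structures form an irreducible variety of dimension $n+1$, whose general point is given by an elliptic curve with a differential and $n$ marked points. If at most one factor is cominuscule, there are exactly $(n-1)!/2$ non-zero Poisson structures up to a scalar. In section 5 we treat all trees and, more generally, quivers without short cycles.

Throughout, the locus removed in forming the quotient is assumed to have codimension at least $4$. The appendix shows that this holds for infinitely many dimension vectors of every wild quiver, and for all sufficiently long configurations of flags. For a general quiver our answer is a parametrization and not a list. We work over $\mathbb C$ with regular sections, which are the same as holomorphic ones when $M$ is projective.

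## 1. Bivector fields on quiver moduli and closed paths

### 1.1. Polyvector fields on quotients

Let a reductive group $H$ with Lie algebra $\mathfrak h$ act on a smooth variety $X$. Denote by $\delta:\mathfrak h\otimes\Lambda^{p-1}T_X\to\Lambda^pT_X$ the exterior product with the vector fields of the action.

**Lemma 1.1.** *Assume that $H^1(X,\mathcal O)=H^2(X,\mathcal O)=H^1(X,T)=0$. Let $U\subset X$ be an invariant open subset whose complement has codimension at least $4$, and let $\phi:U\to M$ be a principal $H$-bundle. Then the map*
$$\phi_*:H^0(X,\Lambda^pT)^H\to H^0(M,\Lambda^pT)$$
*is surjective for $p\le2$. For $p\le3$ its kernel is $\delta\big((\mathfrak h\otimes H^0(X,\Lambda^{p-1}T))^H\big)$.*

*Proof.* Restriction to $U$ does not change the cohomology of a vector bundle in degrees $\le2$. On $U$ there is an exact sequence
$$0\to S^p\mathfrak h\otimes\mathcal O\to S^{p-1}\mathfrak h\otimes T\to\ldots\to\mathfrak h\otimes\Lambda^{p-1}T\stackrel{\delta}{\to}\Lambda^pT\to\phi^*\Lambda^pT_M\to0.$$
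Consider the image of $\delta$ for $p\le2$, and the kernel of $\delta$ for $p\le3$. Each of these sheaves is either trivial or the cokernel of an embedding $\mathcal O^a\to T^b$. Hence it has no $H^1$ on $U$. It remains to take global sections and invariants. ∎

The map $\phi_*$ is compatible with exterior products and with Schouten brackets.

### 1.2. Closed paths

Let $Q$ be a finite connected quiver without oriented cycles. Enlarge it by adding a reversed arrow $\xi_a$ for every arrow $a$, and a loop $t_v$ at every vertex $v$. The letters $\xi_a$ are odd and the other letters are even. Paths are composed like matrices.

Let $L$ be the span of non-empty closed paths modulo cyclic permutations, taken with the Koszul sign. We write $\operatorname{tr}(w)$ for the class of a path $w$. Let $L_{p,j}\subset L$ be spanned by the paths with $p$ letters $\xi$ and $j$ letters $t$. Define an odd derivation $\delta$ by
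$$\delta a=\delta\xi_a=0,\qquad \delta t_v=\sum_{a\text{ ends at }v}a\xi_a-\sum_{a\text{ starts at }v}\xi_aa.$$
It maps $L_{p,j}$ to $L_{p+1,j-1}$, and $\delta^2=0$.

For a dimension vector $d$ let $R$ be the space of representations of $Q$, and let $\mathfrak g_d$ be the Lie algebra of $G_d=\prod \operatorname{GL}(d_v)$. Substitute for $a$ the matrix of coordinates, for $\xi_a$ the transposed matrix of partial derivatives, and for $t_v$ the transposed matrix of the standard basis of $\mathfrak{gl}(d_v)$. Taking traces we get a map
$$L\to P(d):=(S\mathfrak g_d\otimes\mathbb C[R]\otimes\Lambda R)^{G_d}.$$
Under this map $\delta$ becomes $\sum_kX_k\,\partial/\partial h_k$, where $(h_k)$ is a basis of $\mathfrak g_d$ and $X_k$ is the vector field of $h_k$.

**Lemma 1.2.** *The map from the graded symmetric algebra $S(L)$ to $P(d)$ is surjective. It is injective on the span of the products of paths which together pass at most $d_v$ times through each vertex $v$.*

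*Proof.* This is the usual argument of invariant theory (cf. [LBP]). Fix the number of occurrences of each letter and polarize. If there are any invariants, the space of multilinear invariants is
$$\bigotimes_v\operatorname{End}_{\operatorname{GL}(d_v)}\big((\mathbb C^{d_v})^{\otimes n_v}\big),$$
where $n_v$ is the number of letters starting at $v$. It is spanned by tuples of permutations, and these are linearly independent when $n_v\le d_v$ for all $v$. Tuples of permutations correspond bijectively to multilinear products of traces. Now symmetrize in the even letters and skew-symmetrize in the odd ones. ∎

Extend the Schouten bracket $S\mathfrak g_d$-linearly to $P(d)$. The bracket of two traces is a signed sum of traces: one deletes a letter $a$ from one path and a letter $\xi_a$ from the other, and joins what remains. This rule does not depend on $d$, so it defines a bracket
$$L_{p,j}\otimes L_{p',j'}\to L_{p+p'-1,j+j'}.$$
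For $j=j'=0$ it is the bracket used in [VdB] and [Bi].

The operator $\delta$ is a derivation of the bracket on $P(d)$. Indeed, the two sides of the Leibniz rule for $\delta[f,g]$ differ by a term containing $[X_k,f]$ and a term containing $[X_k,g]$. By the invariance of $f$ and $g$, these terms equal
$$\sum_{k,l}[h_k,h_l]\frac{\partial f}{\partial h_k}\frac{\partial g}{\partial h_l}$$
with opposite signs. Taking $d$ large and using Lemma 1.2, we conclude that $L$ is a dg Lie algebra, with $L_{p,j}$ in degree $p-1$.

Therefore the finite-dimensional spaces
$$\mathfrak n_p=L_{p,0}/\delta L_{p-1,1}$$
form a graded Lie algebra $\mathfrak n$. Since $Q$ is acyclic, $\mathfrak n_0=0$. The Lie algebra $\mathfrak n_1$ consists of derivations of the path algebra modulo inner ones, so $\mathfrak n_1=HH^1(\mathbb CQ)$. For $\rho\in\mathfrak n_2$ we set
$$\mathfrak s_\rho=\{s\in\mathfrak n_1:[s,\rho]=0\}.$$

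### 1.3. Poisson structures

Fix a stability condition in the sense of [K]. Let $U\subset R$ be the set of stable representations. It is a principal $G_d/\mathbb G_m$-bundle over the moduli space $M$.

**Theorem 1.** *Assume that $d_v\ge3$ for all $v$ and that $R\setminus U$ has codimension at least $4$. Then*
$$H^0(M,\Lambda^2T)=\mathfrak n_2\oplus\Lambda^2\mathfrak n_1.$$
*A bivector field $\rho+q$, with $\rho\in\mathfrak n_2$ and $q\in\Lambda^2\mathfrak n_1$, is Poisson if and only if*
$$[\rho,\rho]=0\quad\text{in }\mathfrak n_3 \tag{1.1}$$
*and $q$ is an element of $\Lambda^2\mathfrak s_\rho$ satisfying the classical Yang-Baxter equation*
$$[q^{12},q^{13}]+[q^{12},q^{23}]+[q^{13},q^{23}]=0.$$
*In particular, the variety of Poisson structures on $M$ depends only on $Q$.*

*Proof.* Take a product of closed paths with $p$ letters $\xi$ and no letters $t$. Deleting the letters $\xi$ leaves $p$ paths in $Q$, possibly trivial. Each of them visits a given vertex at most once. So for $p\le3$, Lemma 1.2 identifies $H^0(R,\Lambda^pT)^{G_d}$ with the part of $S(L_{\bullet,0})$ containing $p$ letters $\xi$.

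By the same lemma, an invariant that is linear in $\mathfrak g_d$ is a sum of products of traces, with one factor from $L_{\bullet,1}$ and the others from $L_{\bullet,0}$. Hence the kernel in Lemma 1.1 is the ideal generated by $\delta L_{\bullet,1}$. It follows that
$$S(\mathfrak n)\to H^0(M,\Lambda^\bullet T)$$
is bijective in degrees $\le2$ and injective in degree $3$. This gives the first assertion and an embedding
$$\mathfrak n_3\oplus(\mathfrak n_1\otimes\mathfrak n_2)\oplus\Lambda^3\mathfrak n_1\subset H^0(M,\Lambda^3T).$$

The three terms of
$$[\rho+q,\rho+q]=[\rho,\rho]+2[q,\rho]+[q,q]$$
lie in the three summands respectively, so they must vanish separately. Write $q=\sum q_{kl}s_k\otimes s_l$ in a basis of $\mathfrak n_1$. Then $[q,\rho]$ is a non-zero multiple of $\sum q_{kl}s_k\otimes[s_l,\rho]$. Since $q$ is skew-symmetric, this vanishes if and only if $q\in\Lambda^2\mathfrak s_\rho$. Finally, $[q,q]=0$ is the classical Yang-Baxter equation. ∎

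**Remarks.** 1. In degree $1$ the proof recovers, under our hypotheses, the description of vector fields in [BBFR].

2. Brackets on affine representation spaces that combine terms with one trace and terms with two traces are studied in [Sa]. For quivers with two vertices, equation (1.1) is the Jacobi identity for the nonabelian Poisson structures of [OS].

## 2. Reconstructing $A_\infty$-structures from Poisson structures

### 2.1. Potentials

Consider a graded category with one object $X_v$ for every vertex of $Q$. Its morphisms have the following basis: the identity and one endomorphism of degree $1$ for each $X_v$, and for each arrow $v\to w$ a morphism $X_v\to X_w$ of degree $1$ together with a morphism $X_w\to X_v$ of degree $0$. There is an evident perfect pairing between morphisms of degrees $0$ and $1$. Thus the objects $X_v$ are $1$-spherical.

A minimal strictly unital $A_\infty$-structure that is cyclic for this pairing is encoded by its potential (see [KS]). The letters $a,\xi_a,t_v$ are the coordinates dual to the basis morphisms other than the identities. The terms of the potential that involve identities are fixed, and they produce the differential $\delta$. The remaining terms form a series $\Phi=\sum_{j\ge0}\Phi_j$ with $\Phi_j\in L_{2,j}$. The $A_\infty$-constraint reads
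$$\delta\Phi+\tfrac12[\Phi,\Phi]=0. \tag{2.1}$$

We take this as a definition: a *cyclic $A_\infty$-structure on $Q$* is a solution of (2.1). Two solutions are *equivalent* if they are related by a transformation
$$\Phi\mapsto e^{\operatorname{ad}h}\Phi-\frac{e^{\operatorname{ad}h}-1}{\operatorname{ad}h}\,\delta h,\qquad h\in\prod_{j\ge1}L_{1,j}. \tag{2.2}$$
These transformations form a pro-unipotent group.

The class of $\Phi_0$ in $\mathfrak n_2$ is invariant under equivalence and satisfies (1.1). When $Q$ is a tree or has two vertices, $\Phi_0$ records the products $m_3$ of morphisms between distinct objects, and its class records the triple Massey products. For two vertices, (2.1) is the formal version [LP2] of the associative Yang-Baxter equation of [P2].

### 2.2. A vanishing lemma

Let $\gamma$ be the largest eigenvalue of the adjacency matrix of the graph underlying $Q$. The quiver is *wild* if $\gamma>2$, that is, if this graph is neither a Dynkin nor an extended Dynkin diagram.

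The next lemma is an odd analogue of the computation of cyclic homology of preprojective algebras in [EG]. The weights in its proof are those of the Temperley-Lieb description of these algebras (cf. [MOV]).

**Lemma 2.1.** *If $Q$ is wild, then $\delta$ is exact at $L_{p,j}$ for all $p\ge1$ and $j\ge1$.*

*Proof.* Give the letters $a,\xi_a$ length $1$ and the letters $t_v$ length $2$. Then $\delta$ preserves the length $N$ of a path, and we may fix $N\ge3$.

By a *tiling* we mean a closed path of length $N$ written on $\mathbb Z/N$, with every $t_v$ covering two consecutive places. Let $B$ be spanned by tilings equipped with an ordering of their odd letters, where a change of ordering acts by its sign. Define an operator $\delta_k$ on $B$ as follows. If some $t_v$ covers the places $k,k+1$, replace it by $\delta t_v$ and put the new odd letter first in the ordering. Otherwise the result is zero.

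The part of $(L,\delta)$ of length $N$ is the complex of $\mathbb Z/N$-coinvariants of $(B,\sum_k\delta_k)$. So it is enough to prove exactness for $B$.

Choose a positive eigenvector $(m_v)$ with eigenvalue $\gamma$. Declare distinct tilings orthogonal. Let the squared norm of a tiling be the product of the weights of its letters, where $t_v$ has weight $m_v^2$ and a letter joining $v$ to $w$ has weight $\sqrt{m_vm_w}$. The adjoint $\delta_k^*$ then acts as follows. If the places $k,k+1$ carry a path from $v$ to $w$ and back along the same edge, it replaces this path by $\pm(m_w/m_v)t_v$. Otherwise it gives zero.

Let $\Pi_k$ be the projector onto the tilings in which a letter $t$ covers $k,k+1$. We have three facts.

(i) $\delta_k^*\delta_k=\gamma\Pi_k$, by the eigenvector equation.

(ii) If $\{k,k+1\}$ and $\{l,l+1\}$ are disjoint, then $\delta_k$ and $\delta_l^*$ anticommute.

(iii) If $l=k\pm1$, then $\delta_k\delta_l^*=0$. The operator $\delta_l^*\delta_k=\Pi_l\delta_l^*\delta_k\Pi_k$ moves $t_v$ past an adjacent letter joining $v$ to $w$, and turns it into $\pm(m_w/m_v)t_w$. This operation is injective on the tilings where it is defined and preserves their norms. So $\|\delta_l^*\delta_k\|\le1$.

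For $f\in B$ with $j$ letters $t$ we have $\sum_k\|\Pi_kf\|^2=j\|f\|^2$. Therefore
$$\langle(\delta\delta^*+\delta^*\delta)f,f\rangle\ge\gamma\sum_k\|\Pi_kf\|^2-2\sum_k\|\Pi_kf\|\,\|\Pi_{k+1}f\|\ge(\gamma-2)j\|f\|^2.$$
Thus the Laplacian of the finite-dimensional complex $B$ has no kernel for $j\ge1$. ∎

### 2.3. Reconstruction

**Theorem 2.** *Let $Q$ be wild. The map sending $\Phi$ to the class of $\Phi_0$ is a bijection from equivalence classes of cyclic $A_\infty$-structures on $Q$ to solutions of (1.1).*

*Hence, for $M$ as in Theorem 1, Poisson structures on $M$ correspond bijectively to pairs consisting of such an equivalence class and a skew-symmetric solution of the classical Yang-Baxter equation in the corresponding Lie algebra $\mathfrak s_\rho$.*

*Proof.* We use the standard obstruction argument for Maurer-Cartan equations (cf. [GM]). Let $\Phi_0$ represent a solution of (1.1). Then there is $\Phi_1$ with $\delta\Phi_1+\frac12[\Phi_0,\Phi_0]=0$.

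Suppose that for some $j\ge1$ we have found $\Phi=\Phi_0+\ldots+\Phi_j$ such that $F=\delta\Phi+\frac12[\Phi,\Phi]$ has no terms with fewer than $j$ letters $t$. The identity $\delta F+[\Phi,F]=0$ gives $\delta F_j=0$. By Lemma 2.1 we have $F_j=-\delta\Phi_{j+1}$ for some $\Phi_{j+1}\in L_{2,j+1}$, and the induction continues. This proves surjectivity.

Now let $\Phi$ and $\Phi'$ be solutions with the same class in $\mathfrak n_2$, and suppose that $\Phi_k=\Phi'_k$ for $k<j$. We claim that $\Phi_j-\Phi'_j=\delta h$ for some $h\in L_{1,j+1}$. For $j=0$ this is the assumption. For $j\ge1$ the difference is $\delta$-closed by (2.1), so Lemma 2.1 applies.

The transformation (2.2) given by $h$ changes $\Phi$ by $-\delta h$ and by terms with more than $j$ letters $t$. After it the two solutions agree for $k\le j$. The product of these transformations over all $j$ converges and is the required equivalence. The last assertion follows from Theorem 1. ∎

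## 3. The scalar equation

Let $I$ be a finite set with at least two elements, and let $\rho=(\rho_{ij})_{i,j\in I}$ be a skew-symmetric complex matrix. We call two such matrices *equivalent* if their difference has the form $(a_i-a_j)$. We say that $\rho$ *solves the scalar equation* if there are numbers $p_{ij}=p_{ji}$, for $i\ne j$, such that
$$(\rho_{ij}+\rho_{jk}+\rho_{ki})^2=p_{ij}+p_{jk}+p_{ki} \tag{3.1}$$
for all distinct $i,j,k$. This condition depends only on the equivalence class of $\rho$. We write
$$Y_{ijk}=\rho_{ij}\rho_{jk}+\rho_{jk}\rho_{ki}+\rho_{ki}\rho_{ij}.$$

Equation (3.1) is a discrete form of the functional equation that governs scalar solutions of the associative Yang-Baxter equation in [P2, section 4]. Closely related equations describe moduli of pointed curves of genus one in [LP1]. We solve (3.1) directly.

### 3.1. Elliptic and degenerate solutions

Let $\zeta$ and $\wp$ be the Weierstrass functions of a lattice $\Gamma\subset\mathbb C$, and let $z_i\in\mathbb C$ be distinct modulo $\Gamma$. By the Frobenius-Stickelberger identity, (3.1) holds for
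$$\rho_{ij}=\zeta(z_i-z_j),\qquad p_{ij}=\wp(z_i-z_j).$$
We call these solutions *elliptic*.

For $\lambda\in\mathbb C$ put $Z(z)=\lambda\coth\lambda z$, with $Z(z)=1/z$ if $\lambda=0$. Choose a partition of $I$ into linearly ordered blocks, and numbers $z_i$ such that $Z(z_i-z_j)$ is finite for distinct $i,j$ in the same block. Define a skew-symmetric matrix by
$$\rho_{ij}=\begin{cases}Z(z_i-z_j)&\text{if }i\ne j\text{ lie in the same block},\\ \lambda&\text{if the block of }i\text{ precedes the block of }j.\end{cases}$$
We call such a matrix *degenerate with parameter $\lambda$*.

**Lemma 3.1.** *A matrix $\rho$ is degenerate with parameter $\lambda$ if and only if $Y_{ijk}=-\lambda^2$ for all distinct $i,j,k$. In this case (3.1) holds with $p_{ij}=\rho_{ij}^2-2\lambda^2/3$, and $\{i\}$ is a block if and only if $p_{ij}=\lambda^2/3$ for all $j\ne i$.*

*Proof.* Let $\lambda\ne0$. The condition $Y_{ijk}=-\lambda^2$ can be written as
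$$(\rho_{ij}+\lambda)(\rho_{jk}+\lambda)(\rho_{ki}+\lambda)=(\rho_{ij}-\lambda)(\rho_{jk}-\lambda)(\rho_{ki}-\lambda). \tag{3.2}$$
Write $i\prec j$ if $\rho_{ij}=\lambda$. This relation is asymmetric. By (3.2), $i\prec j$ implies that $i\prec k$ or $k\prec j$ for every other $k$. So the relation comes from a partition into linearly ordered blocks.

Inside a block, (3.2) says that the numbers $(\rho_{ij}+\lambda)/(\rho_{ij}-\lambda)$ form a multiplicative cocycle. Hence they equal $e^{2\lambda(z_i-z_j)}$ for some $z_i$, which gives $\rho_{ij}=Z(z_i-z_j)$. Conversely, a degenerate matrix satisfies (3.2) inside each block, and both sides vanish for all other triples.

Let $\lambda=0$. If $\rho_{ij}=0$, then $Y_{ijk}=0$ gives $\rho_{jk}\rho_{ki}=0$. So "$i=j$ or $\rho_{ij}\ne0$" is an equivalence relation. Inside a class the condition says that the numbers $1/\rho_{ij}$ form an additive cocycle. The converse is clear.

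The remaining assertions follow by expanding the square in (3.1), and from the fact that $Z$ omits the values $\pm\lambda$. ∎

### 3.2. Classification

**Proposition 3.2.** (a) *Every solution of the scalar equation is equivalent to an elliptic or a degenerate one.*

(b) *Let $I_0\subset I$ be non-empty and let $\lambda\in\mathbb C$. Equation (3.1) holds with $p_{ij}=\lambda^2/3$ for all $i\in I_0$, $j\ne i$, if and only if $\rho$ is equivalent to a degenerate matrix with parameter $\lambda$ in which every element of $I_0$ forms a block by itself.*

*Proof.* Choose an element $0\in I$ and pass to the equivalent matrix with $\rho_{0i}=0$. In what follows $i,k,l$ are distinct elements of $I\setminus\{0\}$. Put $x_i=p_{0i}$. Then (3.1) becomes
$$p_{ik}=\rho_{ik}^2-x_i-x_k,\qquad Y_{ikl}=-(x_i+x_k+x_l). \tag{3.3}$$

We begin with (b), choosing $0\in I_0$. Since $x_i=\lambda^2/3$, Lemma 3.1 shows that $\rho$ is degenerate on $I\setminus\{0\}$. Replacing every $\rho_{0i}$ by $\lambda$ is an equivalence, and it adds $\{0\}$ as the first block. Now $p=\rho^2-2\lambda^2/3$ for all pairs, so every element of $I_0$ is a block. The converse is contained in Lemma 3.1.

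For (a) we construct a cubic curve. Put $B_{ik}=\rho_{ik}(x_i-x_k)=B_{ki}$. For four distinct non-zero indices, which we call $1,2,3,4$, the expression $B_{12}+B_{34}-B_{13}-B_{24}$ equals
$$x_1(\rho_{12}-\rho_{13})+x_2(\rho_{21}-\rho_{24})+x_3(\rho_{34}-\rho_{31})+x_4(\rho_{43}-\rho_{42}).$$
The four coefficients add up to zero. By (3.3), the numbers $x_1,x_2,x_3,x_4$ differ from $Y_{234},Y_{134},Y_{124},Y_{123}$ by a common constant, so we may substitute the latter. The resulting $24$ cubic monomials cancel in pairs. Thus $B_{12}+B_{34}=B_{13}+B_{24}$ for all such indices, and therefore there are numbers $y_i$ with
$$y_i+y_k=\rho_{ik}(x_i-x_k). \tag{3.4}$$

Consider the polynomials
$$F_{ik}(x)=\big(y_i+\rho_{ik}(x-x_i)\big)^2+(x-x_i)(x-x_k)(x-p_{ik}).$$
They are monic cubics without quadratic term, and $F_{ik}=F_{ki}$ by (3.4). Moreover,
$$F_{ik}(x_i)=y_i^2,\qquad F'_{ik}(x_i)=\rho_{ik}(y_i-y_k)+(x_i-x_k)(2x_i+x_k).$$
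Substituting $y_i-y_k=B_{il}-B_{kl}$ and $y_i-y_l=B_{ik}-B_{kl}$, we find
$$F'_{ik}(x_i)-F'_{il}(x_i)=(x_l-x_k)(Y_{ikl}+x_i+x_k+x_l)=0.$$
Hence $F_{ik}=F_{il}$, and all these polynomials are equal to a single polynomial $F$.

The points $P_i=(x_i,y_i)$ lie on the Weierstrass cubic $E:y^2=F(x)$. The line through $P_i$ with slope $\rho_{ik}$ cuts out on $E$ the divisor consisting of $P_i$, of $(x_k,-y_k)$, and of a third finite point.

Suppose that $E$ is smooth, and write $P_i=(\wp(z_i),\wp'(z_i)/2)$. The third point corresponds to $z_k-z_i$, so $z_i$ and $z_k$ are distinct modulo the lattice. The addition formula for $\zeta$ computes the slope:
$$\rho_{ik}=\zeta(z_i-z_k)-\zeta(z_i)+\zeta(z_k). \tag{3.5}$$
Setting $z_0=0$, we see that $\rho$ is equivalent to an elliptic solution.

Suppose that $E$ is singular, and write its singular point as $S=(\lambda^2/3,0)$. The smooth part of $E$ is parametrized in the same way, with
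$$\wp=Z^2-2\lambda^2/3,\qquad \wp'/2=-Z\cdot(\wp-\lambda^2/3),\qquad \zeta(z)=Z(z)-\lambda^2z/3.$$
Let $J$ be the set of $i$ with $P_i=S$. There are three kinds of pairs.

- If $i,k\notin J$, the line avoids $S$, and (3.5) holds with $Z$ in place of $\zeta$.
- If $i\notin J$ and $k\in J$, the line joins $P_i$ to $S$, so $\rho_{ik}=-Z(z_i)$.
- On $J$ we have $Y_{ikl}=-\lambda^2$ by (3.3), so there $\rho$ is degenerate with parameter $\lambda$.

Put $a_0=0$, $a_i=Z(z_i)$ for $i\notin J$, and $a_i=-\lambda$ for $i\in J$. Adding $(a_i-a_j)$ to $\rho$ gives a degenerate matrix, with $z_0=0$ and with first block $I\setminus J$. ∎

**Remark.** These data can be read as curves of arithmetic genus one with a differential and with smooth marked points indexed by $I$. Elliptic solutions give smooth curves. Degenerate solutions give cycles of rational curves if $\lambda\ne0$, and curves with an elliptic $m$-fold point if $\lambda=0$. In both cases a block is the set of marked points on one component. These are the curves that occur in [Sm] and [LP1].

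## 4. Configurations of flags

Let $G$ be a simple adjoint group with Lie algebra $\mathfrak g$. Let $X_i=G/P_i$, for $i=1,\ldots,n$ with $n\ge3$, be flag varieties such that $H^0(X_i,T)=\mathfrak g$. By [D], this excludes only the projective space for $\operatorname{Sp}_{2l}$, the maximal isotropic Grassmannian for $\operatorname{SO}_{2l+1}$ (in both cases $l\ge2$), and the quadric for $G_2$. Recall that $X_i$ is *cominuscule* if the unipotent radical of $P_i$ is abelian. For example, Grassmannians are cominuscule.

Put $X=X_1\times\ldots\times X_n$. Let $U\subset X$ be an invariant open subset whose complement has codimension at least $4$, and let $U\to M$ be a principal $G$-bundle.

Choose a basis $(e_a)$ of $\mathfrak g$ that is orthonormal for an invariant form $(\cdot,\cdot)$. Let $\theta_i^a$ be the vector field of $e_a$ on the factor $X_i$, and regard $\theta_i=\sum_ae_a\theta_i^a$ as an odd variable with values in $\mathfrak g$. For a skew-symmetric matrix $\rho$ set
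$$\pi(\rho)=\sum_{i<j}\rho_{ij}(\theta_i,\theta_j)=\sum_{i<j}\sum_a\rho_{ij}\,\theta_i^a\wedge\theta_j^a.$$

**Theorem 3.** (a) *The map $\rho\mapsto\pi(\rho)$ identifies the space of skew-symmetric $n\times n$ matrices modulo equivalence with $H^0(M,\Lambda^2T)$.*

(b) *Suppose that all $X_i$ are cominuscule. Then $\pi(\rho)$ is Poisson if and only if $\rho$ is equivalent to an elliptic or a degenerate solution. For $n\ge5$ the variety of Poisson structures is irreducible of dimension $n+1$.*

(c) *Suppose that the set $I_0$ of indices of non-cominuscule factors is non-empty. Then $\pi(\rho)$ is Poisson if and only if $\rho$ is equivalent to a degenerate solution in which every element of $I_0$ forms a block by itself. If $|I_0|\ge n-1$, the Poisson structures form $(n-1)!/2$ lines, one for each cyclic order of the factors up to reversal.*

*Proof.* By Bott's theorem [Bo] and the Künneth formula, Lemma 1.1 applies to $X$. There are no non-zero invariant $p$-vector fields on $X_i$ for $p>0$, because a one-parameter subgroup of $P_i$ acts on the tangent space with weights of one sign. Hence the fields $(\theta_i,\theta_j)$, $i<j$, form a basis of $H^0(X,\Lambda^2T)^G$.

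Put $\theta=\sum_k\theta_k$. The kernel of $\phi_*$ in degree $2$ is spanned by the fields $(\theta,\theta_j)$. These correspond to the matrices $(a_i-a_j)$, which proves (a).

The trivector fields $f_{ijk}=([\theta_i,\theta_j],\theta_k)$ are symmetric in $i,j,k$. The components of different $\theta_j$ commute with each other, and $\partial\pi(\rho)/\partial\theta_j=\sum_i\rho_{ji}\theta_i$. So, up to a sign depending only on conventions, $[\pi(\rho),\pi(\rho)]$ equals
$$-\sum_{i,j,k}\rho_{ji}\rho_{jk}f_{ijk}=2\sum_{i<j<k}Y_{ijk}f_{ijk}-\sum_{i\ne j}\rho_{ij}^2f_{iij}. \tag{4.1}$$
By Lemma 1.1 this vanishes on $M$ if and only if it equals $(\theta,\Psi)$ for an invariant $\mathfrak g$-valued bivector field $\Psi$ on $X$.

Decompose $\Psi=\sum_{i<j}\Psi_{ij}+\sum_i\Psi_i$, where $\Psi_{ij}$ is bilinear in $\theta_i,\theta_j$ and $\Psi_i$ is a bivector field on $X_i$. The space $(\mathfrak g^{\otimes3})^G$ is spanned by the bracket and, for $\mathfrak{sl}_m$ with $m\ge3$, by one totally symmetric tensor. So $\Psi_{ij}$ is the sum of $A_{ij}[\theta_i,\theta_j]$ and a term given by the symmetric tensor. We put $A_{ji}=A_{ij}$.

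Now compare the Künneth components of (4.1) and of $(\theta,\Psi)$. For three distinct factors, the coefficient of $f_{ijk}$ gives
$$2Y_{ijk}=A_{ij}+A_{jk}+A_{ki}. \tag{4.2}$$
The symmetric tensor does not contribute to the component in $\Lambda^2T_{X_i}\otimes T_{X_j}$. This component gives
$$(\rho_{ij}^2+A_{ij})[\theta_i,\theta_i]=-\Psi_i\qquad(j\ne i). \tag{4.3}$$
The components in $\Lambda^3T_{X_i}$ are invariant, hence zero. Conversely, if (4.2) and (4.3) hold, then $\Psi=\sum_{i<j} A_{ij}[\theta_i,\theta_j]+\sum_i\Psi_i$ has the required property.

The cotangent space of $X_i$ at the base point is the nilradical of the Lie algebra of $P_i$. The value of $[\theta_i,\theta_i]$ there is a non-zero multiple of the bracket of this nilradical. So $[\theta_i,\theta_i]=0$ exactly when $X_i$ is cominuscule.

Put $p_{ij}=\rho_{ij}^2+A_{ij}$. Then (4.2) is equation (3.1). Equation (4.3) can be solved for $\Psi_i$ if and only if $X_i$ is cominuscule or $p_{ij}$ is independent of $j$. Since $p$ is symmetric, this value of $p_{ij}$ is then the same for all $i\in I_0$. Proposition 3.2 now gives the criteria in (b) and (c).

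Every degenerate solution is, up to equivalence, a limit of elliptic ones. Indeed, when one period tends to infinity, $\zeta$ tends to $Z$ plus a linear function, and the linear function does not affect the equivalence class. This gives the solutions with one block and $\lambda\ne0$. Several blocks are obtained by moving them apart so that $\operatorname{Re}\lambda(z_i-z_j)\to+\infty$ whenever $i$ precedes $j$. The case $\lambda=0$ is a further limit.

Hence in case (b) the variety of Poisson structures is the closure of the image of the irreducible $(n+1)$-dimensional variety of smooth Weierstrass cubics with $n-1$ distinct finite points. For $n\ge5$ the linear equations (3.1) determine the $p_{ij}$ uniquely. The proof of Proposition 3.2 then recovers the cubic and its points from the class of $\rho$, so the dimension is $n+1$.

Finally, if $|I_0|\ge n-1$, then all blocks have one element. The class of $\rho$ is determined by the sums $\rho_{ij}+\rho_{jk}+\rho_{ki}$, which equal $\pm\lambda$ according to the cyclic order of $i,j,k$. Two cyclic orders give the same line only if they are equal or opposite. ∎

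**Remarks.** 1. The answer does not depend on $G$. For example, (b) applies to the Fano varieties $(\mathbb P^1)^n/\!/\operatorname{PGL}_2$ with $n\ge9$ odd.

2. Brackets built from an ordering of the factors go back to [FR] (see also [LM]). Constructions from elliptic curves are found in [FO], [P1] and [HP]. The point of the theorem is that the list is complete.

## 5. Trees and sparse quivers

We call $Q$ *sparse* if every cycle of its underlying graph contains at least three arrows pointing in each of the two directions. Every tree is sparse. An edge is *inner* if neither of its ends is a leaf. If there are no inner edges, then $Q$ is a star, consisting of a centre and leaves.

Let $i$ be an edge at a vertex $v$, given by an arrow $a$. Put $\theta_{v,i}=a\xi_a$ if $a$ ends at $v$, and $\theta_{v,i}=-\xi_aa$ if $a$ starts at $v$. Thus $\delta t_v=\sum_i\theta_{v,i}$. For a skew-symmetric matrix $\rho^v$ indexed by the edges at $v$ we set
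$$\pi_v(\rho^v)=\sum_{i<j}\rho^v_{ij}\operatorname{tr}(\theta_{v,i}\theta_{v,j}).$$

**Theorem 4.** *Let $Q$ be sparse and let $M$ be as in Theorem 1. Then $\mathfrak n_1=H^1(Q,\mathbb C)$, and the Poisson structures on $M$ are exactly the bivector fields*
$$q+\sum_v\pi_v(\rho^v),$$
*where $v$ runs over the vertices other than leaves, $q\in\Lambda^2H^1(Q,\mathbb C)$ is arbitrary, and the matrices $\rho^v$ are as follows.*

(a) *If $Q$ is a star, the matrix at the centre is any elliptic or degenerate solution.*

(b) *Otherwise all $\rho^v$ are degenerate with the same parameter $\lambda$, and every inner edge forms a block by itself at both of its ends.*

*Proof.* By sparseness, a closed path with at most two letters $\xi$ is contractible in the underlying graph. So $L_{1,0}$ is spanned by the rescalings $\operatorname{tr}(a\xi_a)$, and $\mathfrak n_1=H^1(Q,\mathbb C)$. Similarly, $L_{2,0}$ consists of the sums $\sum_v\pi_v(\rho^v)$. The Lie algebra $\mathfrak n_1$ is abelian and acts trivially on these sums. By Theorem 1, it remains to solve (1.1).

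The entries of $\theta_{v,i}$ are the vector fields of $\mathfrak{gl}(d_v)$ acting on the edge $i$ alone. These actions commute for different pairs $(v,i)$. Hence the Schouten square is, up to sign, the sum over $v$ of the expressions (4.1), where now
$$f_{ijk}=\operatorname{tr}(\theta_{v,i}\theta_{v,j}\theta_{v,k}+\theta_{v,j}\theta_{v,i}\theta_{v,k}).$$
We have to decide when this sum equals $\delta\Psi$ with $\Psi\in L_{2,1}$.

The space $L_{2,1}$ has a basis consisting of words of two kinds. Those of the first kind are $\operatorname{tr}(t_v\theta_{v,i}\theta_{v,j})$, where $i=j$ is allowed. Those of the second kind are attached to an edge $i$, given by an arrow $a:w\to v$. They are
$$\operatorname{tr}(t_v\,a\,\theta_{w,k}\,\xi_a)\quad(k\ne i),\qquad \operatorname{tr}(t_w\,\xi_a\,\theta_{v,j}\,a)\quad(j\ne i).$$
Denote their coefficients in $\Psi$ by $\alpha_k$ and $\beta_j$.

Suppose that $i$ is inner. The word $\operatorname{tr}(\theta_{v,j}a\theta_{w,k}\xi_a)$ does not occur in the Schouten square. In $\delta\Psi$ it has coefficient $\pm\alpha_k\pm\beta_j$, with signs independent of $j$ and $k$. So all $\alpha_k$ are equal. Subtracting from $\Psi$ a multiple of $\delta\operatorname{tr}(t_vat_w\xi_a)$, we may assume that all $\alpha_k$, and hence all $\beta_j$, vanish.

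Suppose that $i$ joins $v$ to a leaf $w$. Then $\delta$ maps the words containing $t_w$ to the words $\pm\operatorname{tr}(\theta_{v,i}^2\theta_{v,j})$, where $j$ runs over all edges at $v$. So we may compute modulo the latter words and omit $t_w$.

We are left with
$$\Psi=\sum_v\sum_{i,j}A^v_{ij}\operatorname{tr}(t_v\theta_{v,i}\theta_{v,j}),$$
where $v$ is not a leaf. Note that $\operatorname{tr}(\theta_{v,i}^3)=-\operatorname{tr}(\theta_{w,i}^3)$ if $i$ joins $v$ to $w$. Comparing the coefficients of the words $\theta_i\theta_j\theta_k$, $\theta_i^2\theta_j$ and $\theta_i^3$, we obtain the necessary and sufficient conditions
$$\begin{aligned}
A^v_{ij}+A^v_{jk}+A^v_{ki}&=2Y^v_{ijk}&&\text{for distinct }i,j,k,\\
A^v_{ij}+A^v_{ji}+A^v_{ii}&=-2(\rho^v_{ij})^2&&\text{for }i\text{ inner and }j\ne i,\\
A^v_{ii}&=A^w_{ii}&&\text{for }i\text{ inner with ends }v,w.
\end{aligned}$$

These conditions are preserved when each $A^v$ is replaced by its symmetric part. After doing so, put $p^v_{ij}=(\rho^v_{ij})^2+A^v_{ij}$. The first condition is then (3.1). The other two say that for an inner edge $i$ the number $p^v_{ij}$ depends neither on $j$ nor on the end $v$.

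By the symmetry of $p^v$, this number is the same for adjacent inner edges. The inner edges form a connected graph, so it is a single constant $\lambda^2/3$. If $Q$ is not a star, every vertex other than a leaf lies on an inner edge. Both assertions now follow from Proposition 3.2. ∎

For example, let $Q$ be a tree in which no two leaves have a common neighbour. Then all blocks have one element. So a non-zero Poisson structure on $M$, taken up to a scalar, is the same as an embedding of $Q$ in the plane, taken up to isotopy and reflection.

## 6. Appendix

Here we give two sufficient conditions for the codimension hypothesis.

**Quivers.** Put $\kappa_v=\sum d_w-2d_v$, where the sum is over the edges $vw$ at $v$. Assume that $d_v\ge3$ and $\kappa_v\ge10$ for all $v$. Every wild quiver has infinitely many such $d$: take large multiples of a rational vector close to the positive eigenvector $(m_v)$.

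Let $\langle\alpha,\beta\rangle=\sum_v\alpha_v\beta_v-\sum_{a:v\to w}\alpha_v\beta_w$ be the Euler form. Consider the canonical stability condition. A representation is stable for it if $\langle\alpha,\beta\rangle>\langle\beta,\alpha\rangle$ whenever $\alpha$ is the dimension vector of a proper non-zero subrepresentation and $\beta=d-\alpha$. We claim that the hypotheses of Theorem 1 hold.

The representations having a subrepresentation of dimension $\alpha$ form a locus of codimension at least $-\langle\alpha,\beta\rangle$. If $\alpha$ violates stability, this is at least half of
$$-\langle\alpha,\beta\rangle-\langle\beta,\alpha\rangle=\sum_v\frac{\alpha_v\beta_v}{d_v}\kappa_v+\sum_{a:v\to w}d_vd_w\Big(\frac{\alpha_v}{d_v}-\frac{\alpha_w}{d_w}\Big)^2.$$
If $0<\alpha_v<d_v$ for some $v$, the first sum is at least $20/3$. Otherwise the second sum is at least $9$, since $Q$ is connected. In both cases the codimension exceeds $3$.

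**Flags.** Fix $G$ and linearize its action on $X$ by the anticanonical bundle. Let $U$ be the set of stable points with trivial stabilizer. Then $U\to U/G$ is a principal bundle. We claim that the codimension of $X\setminus U$ tends to infinity with $n$.

An element $g\ne1$ has a proper fixed locus in every $X_i$. So the points with non-trivial stabilizer have codimension at least $n-\dim G$.

If $(x_i)$ is not stable, there are a Borel subgroup and a fundamental coweight of it for which the sum of the Hilbert-Mumford weights of the $x_i$ is not positive. Each weight depends only on the Bruhat cell of $x_i$, is positive on the open cell, and belongs to a finite set depending only on $G$. Hence at least $\varepsilon n$ of the points $x_i$ lie outside the open cell, where $\varepsilon>0$ depends only on $G$. Such points $(x_i)$ have codimension at least $\varepsilon n-\dim G$.

For $n$ points on $\mathbb P^1$ with $n$ odd, a configuration is non-stable exactly when $(n+1)/2$ of its points coincide. The codimension is $(n-1)/2$, which is at least $4$ for $n\ge9$.
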